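\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\cF{\mathcal F}\def\cH{\mathcal H}\def\cC{\mathcal C}
\def\cP{\mathcal P}\def\cE{\mathcal E}\def\cS{\mathcal S}
\def\ii{\mathrm i}\def\one{\mathbf 1}
\def\Var{\operatorname{Var}}

\begin{document}
\title{\bf Finite energy and the second order Kallianpur--Robbins law for fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst index $1/d$. We show that the second order limit law for $\int f(B_s)\,ds$ holds if and only if $\int|\widehat f(\xi)|^2|\xi|^{-d}d\xi<\infty$. Under this condition alone we prove a maximal inequality and a functional limit theorem in the occupation time clock. It follows that convergence in the Skorohod $M_1$-topology, left open by Xu, fails for every $f\neq0$.
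\end{abstract}

\section{Introduction}

Let $B$ be a fractional Brownian motion (fBm) in $\R^d$, $d\ge2$, with Hurst index $H=1/d$. At this critical index there is no local time, and the time spent in a ball up to time $T$ is of order $\log T$. The exponential limit law for this time is due to Kallianpur and Robbins \cite{KR} for $d=2$ and to K\^ono \cite{Ko} for general $d$. Its process versions \cite{KK,KKos} involve the nondecreasing process $Z$ with $Z(0)=0$, independent increments, and
\begin{equation}\label{Z}
\E e^{-\lambda(Z(t)-Z(s))}=\frac{1+\lambda s}{1+\lambda t},\qquad 0\le s\le t,\ \lambda\ge0 .
\end{equation}
This process is written $\ell(M^{-1}(t))$ in \cite{Xu}. It moves only by jumps, finitely many in each compact subinterval of $(0,\infty)$, and $Z(t)$ is exponential with mean $t$.

Second order laws concern functions of integral zero. For planar Brownian motion they go back to Kasahara and Kotani \cite{KK}. Pitman and Yor \cite{PY} described the limiting Gaussian field, Yamazaki \cite{Ya} treated certain unbounded functions, and Cs\'aki, F\"oldes and Hu \cite{CFH} gave strong approximations. For fBm, Xu \cite{Xu} proved that if $f$ is bounded, $\int f=0$ and $\int|f(y)||y|^\beta dy<\infty$ for some $\beta>0$, then
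\begin{equation}\label{xu}
F_n(t):=\frac1{\sqrt n}\int_1^{e^{nt}}f(B_s)\,ds\ \overset{f.d.}{\longrightarrow}\ C_{f,d}\,W(Z(t)).
\end{equation}
Here $W$ is a Brownian motion independent of $Z$, and $C_{f,d}^2=\cC(f,f)$ with
\[
\cC(f,h)=\frac{d\,\Gamma(d/2)}{\pi^{d/2}(2\pi)^d}\int_{\R^d}\widehat f(\xi)\overline{\widehat h(\xi)}\,|\xi|^{-d}\,d\xi .
\]
(Xu integrates from $0$, which makes no difference for bounded $f$.) He left open whether \eqref{xu} holds in the $M_1$-topology. Functional second order laws are known when $Hd<1$, see \cite{HNX,HLX}, but for $Hd=1$ and $d\ge3$ we know of no improvement of \eqref{xu}.

In this paper we find the exact range of validity of \eqref{xu} and its correct functional form. Let $\cH$ be the Hilbert space of real tempered distributions of \emph{finite energy}: $\widehat f$ is a function and
\[
\|f\|^2:=\int_{\R^d}|\widehat f(\xi)|^2|\xi|^{-d}\,d\xi<\infty .
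\]
The real functions with $\widehat f\in C_c^\infty(\R^d\setminus\{0\})$ form a dense subspace $\cS_0$.

\begin{theorem}\label{T1}
Let $f\in L^1(\R^d)+L^\infty(\R^d)$. If $f\in\cH$, then \eqref{xu} holds. If $f\notin\cH$, then $(\log T_j)^{-1/2}\int_1^{T_j}f(B_s)\,ds$ is not tight along any sequence $T_j\to\infty$.
\end{theorem}

The next result also gives a meaning to the functional when $f$ is a distribution.

\begin{theorem}\label{T2}
The map $f\mapsto A^f_t=\int_1^tf(B_s)\,ds$ on $\cS_0$ has a unique linear extension to $\cH$ such that $A^f$ has continuous paths and
\begin{equation}\label{max}
\E\sup_{1\le t\le T}|A^f_t|^2\le c_d\,\|f\|^2\log(eT),\qquad T\ge1 .
\end{equation}
If $f\in\cH\cap(L^1+L^\infty)$, then $A^f$ is the ordinary integral.
\end{theorem}

Put $g(y)=e^{-|y|^2/2}$ and $L_t=\int_1^tg(B_s)\,ds$. We shall see that $L_\infty=\infty$. Let $\varsigma$ be the inverse function of $L$, and set
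\[
Z_n(t)=\frac1nL_{e^{nt}},\qquad W_n^f(u)=\frac1{\sqrt n}A^f_{\varsigma(nu)} .
\]
Then $F_n=W_n^f\circ Z_n$, where from now on $F_n(t)=n^{-1/2}A^f_{e^{nt}}$ for any $f\in\cH$.

\begin{theorem}\label{T3}
Let $f_1,\dots,f_p\in\cH$. Under every probability measure $\P'\ll\P$,
\[
(Z_n,W_n^{f_1},\dots,W_n^{f_p})\overset{\mathcal L}{\longrightarrow}(Z,W^{f_1},\dots,W^{f_p})
\]
in $(D[0,\infty),M_1)\times C([0,\infty),\R^p)$. Here $(W^{f_j})_{j\le p}$ is a Brownian motion with covariance matrix $(\cC(f_j,f_l))$, independent of $Z$.
\end{theorem}

\begin{corollary}\label{C}
Let $f\in\cH$, $f\ne0$.
\begin{itemize}
\item[(i)] $A^f_T/\sqrt{L_T}$ converges in law to $N(0,C_{f,d}^2)$ as $T\to\infty$.
\item[(ii)] $\sup_{s\le t}F_n(s)$ converges in law to $C_{f,d}\sup_{u\le Z(t)}W(u)$, which is exponential with mean $C_{f,d}\sqrt{t/2}$.
\item[(iii)] No subsequence of $(F_n)$ converges in law in the $M_1$-topology.
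\end{itemize}
\end{corollary}

\begin{remark}\rm
By Minkowski's inequality, $\cH$ contains every $f\in L^1\cap L^2$ with $\int f=0$ and $\int|f(y)|\sqrt{\log(2+|y|)}\,dy<\infty$, hence every function allowed in \cite{Xu}. It also contains non-integrable functions such as $(1+|y|^2)^{-d/2}\sin y_1$. On the other hand, let $p_v$ be the $N(0,vI)$ density. The function $f=\sum_{j\ge1}j^{-3/2}(p_1-p_{e^j})$ is bounded and integrable with integral zero. Since $\widehat f(\xi)\ge c(\log\frac1{|\xi|})^{-1/2}$ near $0$, \eqref{xu} fails for it.
\end{remark}

\begin{remark}\rm
In \cite{Xu} a second order $M_1$-convergence for $d=2$ is quoted from \cite{KK}, on a slightly different time scale. The obstruction in Corollary \ref{C} is the running maximum. It does not depend on the parametrization of time and is present for $d=2$ as well, so the quoted statement should be read in the finite dimensional sense. We have not compared the quotation with the original.
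\end{remark}

We do not use the method of moments. For $f\in\cS_0$ we approximate $A^f$ by a martingale, in the manner of Gordin and of Kipnis and Varadhan \cite{KV}. Martingale representations of such functionals of fBm were used by Jaramillo, Nourdin, Nualart and Peccati \cite{JNNP}. The bracket is identified by Hopf's ratio ergodic theorem, as is customary for recurrent Markov processes.

The main difficulty is \eqref{max}. Stochastic sewing gives continuous functionals for distributions of higher regularity, see \cite{Le}, but $\cH$ is the endpoint and there is no Markov property to fall back on. We show that, at all times simultaneously, the prediction of the future of $B$ has its typical size on average over scales. This bounds the logarithmic potential of the position at any stopping time. We then adapt Hansson's proof of the capacitary strong type inequality \cite{Ha}. Necessity in Theorem \ref{T1} is proved by resampling the path on disjoint time intervals.

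Section 2 contains preliminaries. Sections 3, 4 and 5 prove Theorems \ref{T2}, \ref{T3} and \ref{T1}, in this order. The letter $c$ denotes positive finite constants that may change from line to line. The parameter $n$ is real, $\widehat f(\xi)=\int e^{-\ii\xi\cdot y}f(y)\,dy$, and $\log_+=\max(\log,0)$.

\section{Preliminaries}

We take $B$ two-sided, in the Mandelbrot--Van Ness representation
\[
B_t=c_H\int_\R\big[(t-u)_+^{H-1/2}-(-u)_+^{H-1/2}\big]\,dw_u ,
\]
where $w$ is a Brownian motion in $\R^d$ (and $B=w$ if $d=2$). These kernels span a dense subspace of $L^2(\R)$, so $w$ is a measurable function of $B$, compatibly with time shifts. Let $\cF_t$ be generated by the increments of $w$ before time $t$. For $r\ge0$ put
\[
D_{t,r}=\E[B_{t+r}-B_t\mid\cF_t].
\]
The vector $B_{t+r}-B_t-D_{t,r}$ is independent of $\cF_t$ and has law $N(0,\rho r^{2H}I)$, where $\rho=c_H^2/(2H)\in(0,1]$. Hence $D_{t,r}$ has law $N(0,(1-\rho)r^{2H}I)$.

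For $x\in\R^d$ write $X=x+B$. Let $\mu=dx\otimes\P$, and write $\mu[\Phi]$ for $\int\Phi\,d\mu$. The law of $X$ under $\mu$ is invariant under time shifts. With $\cP_rh=p_{\rho r^{2H}}*h$ we have, for $0\le t<s$,
\begin{equation}\label{cond}
\E[h(X_s)\mid\cF_t]=\cP_{s-t}h(X_t+D_{t,s-t}).
\end{equation}
If $h$ is a Schwartz function, It\^o's formula shows that this martingale in $t$ has differential
\begin{equation}\label{ito}
c_H(s-t)^{H-1/2}\,\nabla\cP_{s-t}h(X_t+D_{t,s-t})\cdot dw_t ,
\end{equation}
and Plancherel's theorem gives
\begin{equation}\label{planch}
\mu\Big[\Big(\int_0^Th(X_s)\,ds\Big)^2\Big]=(2\pi)^{-d}\int|\widehat h(\xi)|^2\int_0^T\!\!\int_0^Te^{-|\xi|^2|t-s|^{2H}/2}\,ds\,dt\,d\xi .
\end{equation}

\begin{lemma}\label{cov}
The field $D$ has a continuous version, whose H\"older constant $\Upsilon$ of order $H/2$ on $[0,1]\times[0,2]$ has all moments. For $t\ge0$, the first coordinates satisfy
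\[
0\le\E[D^1_{t,r}D^1_{t,r'}]\le(r\wedge r')^{2H},\qquad|\E[D^1_{t,r}B^1_t]|\le(r\wedge t)^{2H}.
\]
\end{lemma}
\begin{proof}
For $t<t'$, the variable $\E[B^1_s|\cF_{t'}]-\E[B^1_s|\cF_t]$ has variance at most $(t'-t)^{2H}$, because $2H\le1$. So $\E|D_{t,r}-D_{t',r'}|^2\le c(|t-t'|+|r-r'|)^{2H}$, and Kolmogorov's criterion applies. Next, the kernels of the variables $D^1_{t,r}$ are nonpositive, and those of $B^1_{t+r}-B^1_t-D^1_{t,r}$ are nonnegative. Hence $0\le\E[D^1_{t,r}D^1_{t,r'}]\le\E[B^1_rB^1_{r'}]\le(r\wedge r')^{2H}$. Finally, $\E[D^1_{t,r}B^1_t]=\frac12((t+r)^{2H}-t^{2H}-r^{2H})$.
\end{proof}

Fix a smooth function $\chi$ on $\R$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\begin{lemma}\label{CM}
{\rm(i)} If $h$ is smooth, $h(0)=0$ and $h'$ has compact support, then
\[
\Big|\sum_ia_ih(t_i)\Big|^2\le c\,\Var\Big(\sum_ia_iB^1_{t_i}\Big)\int_\R|\widehat{h'}(\lambda)|^2|\lambda|^{2H-1}d\lambda .
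\]
{\rm(ii)} For each $z\in\R^d$ the laws of $B+z\chi$ and $B$ are equivalent. For measurable $\Phi\ge0$,
\begin{equation}\label{transfer}
\E\,\Phi((B_t)_{t\ge1})\le c\,\mu[\Phi((X_t)_{t\ge1})].
\end{equation}
\end{lemma}
\begin{proof}
Let $F=\sum a_i\one_{[0,t_i]}$, with oriented intervals. The sum in (i) is $\int h'F$, and the variance is $c\int|\widehat F|^2|\lambda|^{1-2H}d\lambda$. So (i) is the Cauchy--Schwarz inequality.

By (i), $\chi$ belongs to the Cameron--Martin space. This gives the equivalence, and also a decomposition $B=\zeta\chi+B^\flat$ with $\zeta$ a nondegenerate Gaussian vector independent of $B^\flat$. On $[1,\infty)$ we have $B=\zeta+B^\flat$. Bounding the density of $\zeta$ by a constant and translating the integration variable gives \eqref{transfer}.
\end{proof}

The last lemma controls the prediction uniformly in time. Define the $\cF_t$-measurable variable
\[
\Lambda_t=1+\sup_{0<r\le2}\frac{|D_{t,r}|}{r^{H/2}}+\sup_{0<\varepsilon\le1}\Big(\int_\varepsilon^1\frac{|D_{t,r}|^2}{r^{2H}}\frac{dr}r-39d\log\frac1\varepsilon\Big)\ \ge1 .
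\]

\begin{lemma}\label{scales}
$\Lambda^*=\sup_{0\le t\le1}\Lambda_t$ has all moments.
\end{lemma}
\begin{proof}
The first supremum is at most $\Upsilon$. For integers $j\ge1$, let $J_{t,j}$ be the norm of $r\mapsto r^{-H}D_{t,r}$ in $L^2([e^{-j},1],dr/r)$. Then $\E J_{t,j}^2\le dj$. By Lemma \ref{cov} and Schur's test, the covariance operator of this Gaussian element has norm at most $\int_\R e^{-H|v|}dv=2d$. Gaussian concentration gives
\[
\P(J_{t,j}>\sqrt{dj}+u)\le e^{-u^2/(4d)} .
\]
Take a grid in $[0,1]$ with mesh at most $e^{-2j}$ and at most $2e^{2j}$ points. A union bound over its points and over $j$ yields a variable $\Xi\ge0$ with exponential tail such that $J_{t,j}\le\sqrt{dj}+\sqrt{12dj+\Xi}$ at all grid points, for all $j$. If $|t-t'|\le e^{-2j}$, then $|J_{t,j}-J_{t',j}|\le\Upsilon\sqrt d$. Therefore $J_{t,j}^2\le39dj+3\Xi+3d\Upsilon^2$ for all $t\in[0,1]$ and all $j$. Now take $j=\lfloor\log(1/\varepsilon)\rfloor+1$.
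\end{proof}

\section{Proof of Theorem \ref{T2}}

We first prove a maximal inequality on $[0,1]$ under $\mu$. Let
\[
K(y)=\log_+(1/|y|)+(1+|y|)^{-2d}.
\]
In this section a stopping time is a measurable function $\tau(x,\omega)$, with values in a finite subset of $[0,1]\cup\{\infty\}$, that is an $(\cF_t)$-stopping time for each $x$.

\begin{lemma}\label{pot}
For every nonnegative $Y\in L^2(\P)$, every stopping time $\tau$ and every $z\in\R^d$,
\[
\mu\big[Y\one_{\{\tau\le1\}}K(X_\tau-z)\big]\le c\,\|Y\|_{L^2(\P)} .
\]
\end{lemma}
\begin{proof}
We may replace $Y$ by $Y_\tau$, where $Y_t=\E[Y|\cF_t]$. The variable $Y^*=\sup_{t\le1}Y_t$ does not depend on $x$, and $\|Y^*\|_2\le2\|Y\|_2$. On $\{\tau\le1\}$ put
\[
G(y)=\int_0^1p_{\rho r^{2H}}(y+D_{\tau,r})\,dr .
\]
For $\varphi\ge0$, \eqref{cond} gives
\begin{align*}
\int\varphi(z)\,\mu[Y_\tau\one_{\{\tau\le1\}}G(X_\tau-z)]\,dz
&=\mu\Big[Y_\tau\one_{\{\tau\le1\}}\int_0^1\varphi(X_{\tau+r})\,dr\Big]\\
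&\le\mu\Big[Y^*\int_0^2\varphi(X_s)\,ds\Big]=2\,\E Y^*\int\varphi .
\end{align*}
So $\mu[Y_\tau\one_{\{\tau\le1\}}G(X_\tau-z)]\le2\E Y^*$ for almost every $z$. By Fatou's lemma this holds for all $z$.

Suppose that $|y|^d\le\varepsilon\le e^{-\Lambda_\tau}$. For $r\ge\varepsilon$ we have $|y|\le r^H$, and so
\[
p_{\rho r^{2H}}(y+D_{\tau,r})\ge c\,r^{-1}\exp\big(-|D_{\tau,r}|^2/(\rho r^{2H})\big).
\]
The average of $|D_{\tau,r}|^2r^{-2H}$ over $[\varepsilon,1]$ with respect to $dr/r$ is at most $39d+1$. Jensen's inequality gives $G(y)\ge c\log(1/\varepsilon)$. It follows that, for all $y$,
\[
K(y)\le c\,G(y)+c\,\Lambda^*(1+|y|)^{-2d}.
\]
Finally, $(1+|X_\tau-z|)^{-1}\le(1+\sup_{t\le1}|B_t|)(1+|x-z|)^{-1}$. Integrating in $x$ and using Lemma \ref{scales} bounds the contribution of the last term by $c\|Y\|_2$.
\end{proof}

For $t\in[0,1]$ define
\[
\kappa_t(\xi)=\int_0^{2-t}\exp\big(\ii\xi\cdot(X_t+D_{t,r})-\tfrac\rho2|\xi|^2r^{2H}\big)\,dr .
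\]
A prime will refer to a second point $(x',\omega')$ and a second time $t'$.

\begin{lemma}\label{ker}
Uniformly in $0<\varepsilon\le1$,
\[
\Big|\int\kappa_t(\xi)\overline{\kappa'_{t'}(\xi)}\,(1+|\xi|^d)e^{-\varepsilon|\xi|^2/2}\,d\xi\Big|\le c\,(\Lambda_t\Lambda'_{t'})^{4d}K(X_t-X'_{t'}).
\]
\end{lemma}
\begin{proof}
The Fourier transform of $|\xi|^de^{-|\xi|^2/2}$ is $O((1+|y|)^{-2d})$. By scaling, for $0<v\le5$,
\[
\Big|\int e^{\ii\xi\cdot y-v|\xi|^2/2}(1+|\xi|^d)\,d\xi\Big|\le c(\sqrt v+|y|)^{-2d}.
\]
The left side in the lemma is thus at most $c\int_0^2\int_0^2(a+|y|)^{-2d}dr\,dr'$, where $a=(r\vee r')^H$ and $y=X_t-X'_{t'}+D_{t,r}-D'_{t',r'}$.

Let $\delta=|X_t-X'_{t'}|$ and $\bar\Lambda=\Lambda_t+\Lambda'_{t'}$, so that $|y|\ge\delta-\bar\Lambda\sqrt a$. Either $|y|\ge\delta/2$ or $a\ge\delta^2/(4\bar\Lambda^2)$. In both cases $a+|y|\ge b:=(\delta\wedge\delta^2)/(4\bar\Lambda^2)$. Since $Hd=1$, the double integral is at most
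\[
2\int_0^2\frac{r\,dr}{(r\vee b^d)^2}\le c\big(\log_+(1/b)+(1+b)^{-2d}\big)\le c\,\bar\Lambda^{4d}K(X_t-X'_{t'}).
\]
It remains to note that $\bar\Lambda\le2\Lambda_t\Lambda'_{t'}$.
\end{proof}

\begin{proposition}\label{local}
For $f\in\cS_0$, we have $\mu\big[\sup_{t\le1}|\int_0^tf(X_s)\,ds|^2\big]\le c\|f\|^2$.
\end{proposition}
\begin{proof}
\textbf{Step 1} \ We remove a martingale. By \eqref{cond},
\[
\E\Big[\int_0^2f(X_s)\,ds\Bigm|\cF_t\Big]=\int_0^tf(X_s)\,ds+U_t,\qquad U_t=(2\pi)^{-d}\int\widehat f(\xi)\kappa_t(\xi)\,d\xi .
\]
By Doob's inequality and \eqref{planch}, the supremum of the left side has $L^2(\mu)$-norm at most $c\|f\|$. As $U$ is continuous, it suffices to prove $\mu[\max_{t\in\Pi}U_t^2]\le c\|f\|^2$ for finite sets $\Pi\subset[0,1]$, with $c$ independent of $\Pi$.

\medskip\noindent\textbf{Step 2} \ We estimate energies of level sets. Let $d\mu^*=(\Lambda^*)^{8d}d\mu$ and $\widetilde U_t=\Lambda_t^{-4d}U_t$. For $j\in\mathbb Z$ set
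\begin{gather*}
\tau_j=\min\{t\in\Pi:|\widetilde U_t|>2^j\},\qquad m_j=\mu^*(\tau_j\le1),\\
\nu_j(\xi)=\mu^*\big[\one_{\{\tau_j\le1\}}\operatorname{sgn}(U_{\tau_j})\,\Lambda_{\tau_j}^{-4d}\kappa_{\tau_j}(\xi)\big].
\end{gather*}
Each $m_j$ is finite, because $\int U_t^2\,dx\le4\|f\|_{L^2}^2$ for every $\omega$. Apply Lemma \ref{ker}, and then Lemma \ref{pot} with $Y=(\Lambda^*)^{8d}$ in the first variable. This gives
\begin{align*}
\Big|\int\nu_j\overline{\nu_l}\,(1+|\xi|^d)e^{-\varepsilon|\xi|^2/2}d\xi\Big|
&\le c\,(\mu^*\otimes\mu^*)\big[\one_{\{\tau_j\le1,\ \tau_l'\le1\}}K(X_{\tau_j}-X'_{\tau_l'})\big]\le c\,m_l .
\end{align*}
Let $S=\sum_{|j|\le N}4^jm_j$ and $\nu=\sum_{|j|\le N}2^j\nu_j$. Letting $\varepsilon\downarrow0$, we obtain
\[
\int|\nu(\xi)|^2|\xi|^d\,d\xi\le c\sum_{-N\le j\le l\le N}2^{j+l}m_l\le c\,S .
\]

\noindent\textbf{Step 3} \ We conclude by duality. Since
\[
2^jm_j\le\mu^*[\one_{\{\tau_j\le1\}}|\widetilde U_{\tau_j}|]=(2\pi)^{-d}\int\widehat f\,\nu_j\,d\xi ,
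\]
we have $S\le(2\pi)^{-d}\int\widehat f\,\nu\,d\xi\le c\|f\|\sqrt S$. Thus $S\le c\|f\|^2$ for every $N$, and
\[
\mu\Big[\max_\Pi U_t^2\Big]\le\mu^*\Big[\max_\Pi\widetilde U_t^2\Big]\le4\sum_{j\in\mathbb Z}4^jm_j\le c\|f\|^2.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
Let $f\in\cS_0$ and $T=2^N$ with $N\ge1$. The scaling
\begin{equation}\label{scal}
f_\ell(y)=\ell f(\ell^Hy),\qquad\widehat{f_\ell}(\xi)=\widehat f(\ell^{-H}\xi),
\end{equation}
preserves the energy. Put $o_k=\sup_{2^k\le t\le2^{k+1}}|A^f_t-A^f_{2^k}|$. Self-similarity, \eqref{transfer} and Proposition \ref{local}, applied to $f_{2^k}$, give $\E o_k^2\le c\|f\|^2$. Hence $\E\max_{0\le k<N}o_k^2\le cN\|f\|^2$.

It remains to bound the partial sums of $a_k=A^f_{2^{k+1}}-A^f_{2^k}$. Let $b_k=\E[a_k|\cF_{2^{k-1}}]$. The variables $a_k-b_k$ are martingale differences along even $k$, and also along odd $k$. By Doob's inequality their maximal partial sum has second moment at most $cN\|f\|^2$. By \eqref{cond} and the Cauchy--Schwarz inequality,
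\begin{align*}
\sum_{k<N}|b_k|&\le\int|\widehat f(\xi)|\int_1^Te^{-c|\xi|^2s^{2H}}ds\,d\xi\\
&\le c\|f\|\Big(\int_1^T\!\!\int_1^T\frac{ds\,ds'}{(s^{2H}+s'^{2H})^d}\Big)^{1/2}\le c\sqrt N\,\|f\| .
\end{align*}
This proves \eqref{max} on $\cS_0$. The extension to $\cH$ follows by density.

For $h\in\cH$ we have $\|p_\varepsilon*h\|_\infty\le c_\varepsilon\|h\|$. Approximating $f\in\cH$ from $\cS_0$ therefore shows that $A^{p_\varepsilon*f}$ is the ordinary integral. As $\varepsilon\to0$, $p_\varepsilon*f\to f$ in $\cH$. If moreover $f\in L^1+L^\infty$, then $\E\int_1^T|p_\varepsilon*f-f|(B_s)\,ds\to0$, since $B_s$ has a uniformly bounded density for $s\ge1$. This proves the last assertion.\qed

\section{Proof of Theorem \ref{T3}}

Until the last step of the proof of Proposition \ref{smooth}, the objects $L$, $\varsigma$, $Z_n$, $A^f$ and $W_n^f$ are built from $X=x+B$ instead of $B$, and constants may depend on $x$.

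For $T>1$ and $s\ge1$ consider the martingale
\[
N^T_s=\E[L_T|\cF_s]=L_{s\wedge T}+G^T_s,\qquad G_s^T=\int_0^{(T-s)_+}\cP_rg(X_s+D_{s,r})\,dr .
\]
We have $\cP_rg=(2\pi)^{d/2}p_{1+\rho r^{2H}}$, so $0\le\cP_rg\le c(1+r)^{-1}$ and $|\nabla\cP_rg|\le c(1+r)^{-1-H}$. By \eqref{ito} and the stochastic Fubini theorem, $dN^T_s=v^T_s\cdot dw_s$, where $v^T_s=0$ for $s\ge T$ and
\begin{equation}\label{bounds}
0\le G^T_s\le c\log(eT),\qquad|v^T_s|\le c,\qquad\E\int_1^T|v_s^T|^2ds\le c\log^2(eT).
\end{equation}
The last bound uses $\E L_T^2=2\E\int_1^TG^T_s\,dL_s$ and the fact that the density of $X_s$ is at most $c/s$.

\begin{lemma}\label{green}
As $T\to\infty$, we have $\E|G_s^T-\log T|=O(\sqrt{\log T})$ for fixed $s$, and
\[
\E\int_1^T|G^T_s-\log T|\,dL_s=O((\log T)^{3/2}).
\]
\end{lemma}
\begin{proof}
Fix $1\le s<T$ and write $D_r=D_{s,r}$. Put $\psi=(2\pi)^{d/2}p_\rho$ and
\[
\Psi(D)=\int_1^{(T-s)\vee1}\psi(r^{-H}D_r)\,\frac{dr}r .
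\]
For $r\ge1$ we have $|\cP_rg(y+D_r)-r^{-1}\psi(r^{-H}D_r)|\le c(1+|y|)r^{-1-H}$. Thus
\[
|G_s^T-\Psi(D)|\le c(1+|X_s|).
\]
Also $\E\psi(r^{-H}D_r)=(2\pi)^{d/2}p_1(0)=1$, so $\E\Psi(D)=\log_+(T-s)$. As $\psi$ is Lipschitz, Gaussian interpolation and Lemma \ref{cov} bound the covariance of $\psi(r^{-H}D_r)$ and $\psi(r'^{-H}D_{r'})$ by $c(r/r')^H$ for $r\le r'$. Hence $\Var\Psi(D)\le c\log(eT)$, and the first claim follows.

Write $D_r=D^\circ_r+\alpha_rB_s$ with $D^\circ$ independent of $B_s$. By Lemma \ref{cov}, $|\alpha_r|\le(1\wedge r/s)^{2H}$, whence $|\Psi(D)-\Psi(D^\circ)|\le cs^{-H}|B_s|$. In particular $\E|\Psi(D^\circ)-\log_+(T-s)|\le c\sqrt{\log(eT)}$. Using independence and $\E[g(X_s)(1+|X_s|)]\le c/s$, we get
\[
\E\big[g(X_s)\,|G^T_s-\log_+(T-s)|\big]\le cs^{-1}\sqrt{\log(eT)} .
\]
Integrate in $s$, and note that $0\le\log T-\log_+(T-s)\le-\log(1-s/T)$.
\end{proof}

The next proposition gives both the limit of $Z_n$ and its asymptotic independence of $W_n^f$. Fix $0=t_0<t_1<\dots<t_m$ and $\lambda_1,\dots,\lambda_m\ge0$. Put $T_i=e^{nt_i}$ and
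\[
\Theta^n=\exp\Big(-\sum_i\lambda_i(Z_n(t_i)-Z_n(t_{i-1}))\Big),\qquad q=\prod_i\frac{1+\lambda_it_{i-1}}{1+\lambda_it_i}.
\]

\begin{proposition}\label{lap}
Let $\cE^n_s=1+\int_1^se^n_u\cdot dw_u$ be complex martingales, bounded uniformly in $n$. Suppose that $\cE_s^n\to1$ in probability for each $s$, and that
\begin{equation}\label{orth}
\E\int_1^{T_i}|e_s^n|\,|v^{T_i}_s|\,ds=o(n),\qquad i=1,\dots,m .
\end{equation}
Then $\E[Y\cE^n_\infty\Theta^n]\to q\,\E Y$ for every $Y\in L^1(\P)$.
\end{proposition}
\begin{proof}
Set $q_{m+1}=1$, $\lambda_{m+1}=0$ and
\[
q_i=q_{i+1}\frac{1+\lambda_{i+1}t_i}{1+\lambda_it_i},\qquad\gamma_i=\lambda_iq_i-\lambda_{i+1}q_{i+1}.
\]
Then $q_1=q$ and $q_{i+1}-q_i=\gamma_it_i$. Therefore
\begin{equation}\label{alg}
1-\sum_{j\ge i}\gamma_jt_j=q_i,\qquad\sum_{j\ge i}\gamma_j=\lambda_iq_i .
\end{equation}
Define
\[
\Theta_s=\exp\Big(-\frac1n\sum_i\lambda_i(L_{s\wedge T_i}-L_{s\wedge T_{i-1}})\Big),\qquad I_s=\Theta_s\Big(1-\frac1n\sum_j\gamma_jG_s^{T_j}\Big).
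\]
By \eqref{bounds}, $I$ is bounded uniformly in $n$, and $I_{T_m}=\Theta^n$. On $(T_{i-1},T_i)$, \eqref{alg} gives
\[
dI_s=-\frac{\Theta_s}n\sum_{j\ge i}\gamma_j\,dN_s^{T_j}+\frac{\lambda_i\Theta_s}n\sum_{j\ge i}\gamma_j\Big(\frac{G_s^{T_j}}n-t_j\Big)dL_s .
\]
The expected total variation of the second term is $O(n^{-1/2})$ by Lemma \ref{green}. That of $\langle I,\cE^n\rangle$ is $o(1)$ by \eqref{orth}. So if $Y$ is bounded and $\cF_s$-measurable for some fixed $s\ge1$, integration by parts yields
\[
\E[Y\cE^n_\infty\Theta^n]=\E[Y\cE^n_{T_m}I_{T_m}]=\E[Y\cE_s^nI_s]+o(1).
\]
By Lemma \ref{green} and \eqref{alg}, $I_s\to q$ in probability. This proves the claim for such $Y$, and they are dense in $L^1(\P)$.
\end{proof}

Taking $\cE^n=1$ and comparing with \eqref{Z}, we recover the theorem of Kasahara and Kosugi \cite{KKos} for the function $g$: for every $x$,
\begin{equation}\label{first}
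Z_n\overset{f.d.}{\longrightarrow}Z,\qquad\text{and in particular }L_\infty=\infty\text{ a.s.}
\end{equation}

We now prove a ratio ergodic theorem, in a form that will also serve in Section 5. Let $\eta=(\eta_k)_{k\in\mathbb Z}$ be a random sequence in $\R^d$. Call $(B,\eta)$ \emph{admissible} if
\begin{itemize}
\item[(a)] its law is invariant and ergodic under $(B,\eta)\mapsto(B_{1+\cdot}-B_1,\eta_{1+\cdot})$;
\item[(b)] for each $z\in\R^d$, the laws of $(B+z\chi,\eta)$ and $(B,\eta)$ are equivalent.
\end{itemize}
The pair $(B,0)$ is admissible. For an admissible pair, the shift $\vartheta(X,\eta)=(X_{1+\cdot},\eta_{1+\cdot})$ preserves the law of $(X,\eta)$ under $\mu$.

\begin{lemma}\label{ratio}
Let $(B,\eta)$ be admissible, and let $\Phi=\Phi(X,\eta)$ be nonnegative or $\mu$-integrable. Then, $\mu$-a.e.,
\[
\frac1{L_N}\sum_{k=1}^{N-1}\Phi\circ\vartheta^k\longrightarrow(2\pi)^{-d/2}\mu[\Phi].
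\]
If $\Phi$ depends only on $(X_t)_{t\ge0}$ and $\eta$, this also holds almost surely for $x=0$.
\end{lemma}
\begin{proof}
The function $h=\int_0^1g(X_s)\,ds$ is positive, with $\mu[h]=(2\pi)^{d/2}$. By \eqref{first}, $\sum_{k\ge1}h\circ\vartheta^k=\infty$ a.e. So $\vartheta$ is conservative, and hence so is $\vartheta^{-1}$. Hopf's theorem \cite[Section 2.2]{Aa} states that, for integrable $\Phi$, the ratio $\sum_{k=1}^N\Phi\circ\vartheta^k/\sum_{k=1}^Nh\circ\vartheta^k$ converges a.e. Its limit $F$ is the conditional expectation of $\Phi/h$ given the invariant $\sigma$-field, under the finite measure $h\,d\mu$. The same $F$ is the limit for $\vartheta^{-1}$.

Suppose that $\Phi$ depends on $X$ only through a bounded time interval. Finitely many terms do not affect the ratios. Thus $F$ agrees a.e.\ with a function of $((X_t)_{t\ge1},\eta)$, and also with a function of $((X_t)_{t\le0},\eta)$. By (b), for each $z$,
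\[
F(X,\eta)=F(X+z\chi,\eta)=F(X+z,\eta)\qquad\text{a.e.}
\]
So $F$ is a.e.\ a shift-invariant function of $(B,\eta)$. By (a) it is constant, necessarily equal to $\mu[\Phi]/\mu[h]$. This extends to all integrable $\Phi$ by density, and to nonnegative $\Phi$ by truncation.

For the last assertion, the event of convergence depends only on $((X_t)_{t\ge1},\eta)$ and has probability one for some $x$. Since $x+B=B+x\chi$ on $[1,\infty)$, we conclude by (b).
\end{proof}

\begin{proposition}\label{smooth}
Theorem \ref{T3} holds when $f_1,\dots,f_p\in\cS_0$.
\end{proposition}
\begin{proof}
\textbf{Step 1} \ We construct the martingales. For $f\in\cS_0$ put
\[
U_t^f=\int_0^\infty\cP_rf(X_t+D_{t,r})\,dr,\qquad V_t^f=c_H\int_0^\infty r^{H-1/2}\nabla\cP_rf(X_t+D_{t,r})\,dr .
\]
As $\widehat f$ vanishes near $0$, the $L^2$ and $L^\infty$ norms of $\cP_rf$ and $\nabla\cP_rf$ are $O(e^{-cr^{2H}})$. Hence $U^f$ and $V^f$ are bounded, and they are stationary and square integrable under $\mu$. By \eqref{cond}, \eqref{ito} and the stochastic Fubini theorem,
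\begin{equation}\label{mart}
\int_s^tf(X_u)\,du=\int_s^tV^f_u\cdot dw_u+U^f_s-U^f_t .
\end{equation}
Take $L^2(\mu)$-norms with $s=0$ and let $t\to\infty$. Using \eqref{planch} and $\int_\R e^{-|u|^{2H}/2}du=2^{d/2}d\,\Gamma(d/2)$, we find
\[
\mu[|V_0^f|^2]=(2\pi)^{d/2}\,\cC(f,f).
\]

By Lemma \ref{ratio} we can now fix $x$ such that, almost surely, for all $f,h$ in the span of $f_1,\dots,f_p$ and all integers $R\ge0$,
\begin{equation}\label{br}
\frac1{L_t}\int_1^tV_s^f\cdot V_s^h\,\one_{\{|X_s|\ge R\}}\,ds\longrightarrow(2\pi)^{-d/2}\mu\big[V_0^f\cdot V_0^h\,\one_{\{|X_0|\ge R\}}\big].
\end{equation}
The limit equals $\cC(f,h)$ for $R=0$, and it tends to $0$ as $R\to\infty$.

\medskip\noindent\textbf{Step 2} \ We show tightness. By \eqref{mart}, $W_n^f$ differs by $O(n^{-1/2})$, uniformly, from the continuous local martingale $u\mapsto n^{-1/2}\int_1^{\varsigma(nu)}V^f\cdot dw$. By \eqref{br}, its bracket converges to $u\,\cC(f,f)$, locally uniformly in $u$. The Dambis--Dubins--Schwarz theorem shows that $W_n^f$ is tight in $C[0,\infty)$.

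For nondecreasing functions, $M_1$-convergence is equivalent to pointwise convergence on a dense set containing $0$, see \cite[Section 12.5]{Wh}. So \eqref{first} implies that $Z_n\to Z$ in law in $M_1$. Tightness persists under any $\P'\ll\P$.

\medskip\noindent\textbf{Step 3} \ We identify the limit. Take $h_1,\dots,h_k$ in the span of the $f_j$, and $u_1,\dots,u_k\ge0$. Put
\[
\beta^n_s=\frac1{\sqrt n}\sum_j\one_{\{s\le\varsigma(nu_j)\}}V_s^{h_j},\qquad\sigma^2=\sum_{j,l}(u_j\wedge u_l)\,\cC(h_j,h_l).
\]
By \eqref{br}, $\int_1^\infty|\beta^n_s|^2ds\to\sigma^2$ a.s. Let $b^n$ be $\beta^n$, set to zero once $\int_1^s|\beta^n|^2$ reaches $\sigma^2+1$. Define
\[
\cE^n_s=\exp\Big(\ii\int_1^sb^n\cdot dw+\frac12\int_1^s|b^n_u|^2du\Big).
\]
These martingales are uniformly bounded, and $|e^n|\le c|b^n|\le cn^{-1/2}$. Thus $\cE_s^n\to1$ in probability for fixed $s$.

To check \eqref{orth}, split according to the size of $|X_s|$. The Cauchy--Schwarz inequality and \eqref{bounds} give
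\begin{align*}
\E\int_1^{T_i}|b^n_s||v_s^{T_i}|\,ds\le{}&c\Big(\int_1^{T_i}\P(|X_s|<R)\,ds\Big)^{1/2}\\
&+cn\Big(\E\int_1^\infty|b_s^n|^2\one_{\{|X_s|\ge R\}}\,ds\Big)^{1/2}.
\end{align*}
The first term is $O(\sqrt n)$ for fixed $R$. The last integral is at most $\sigma^2+1$. By \eqref{br} and bounded convergence, its expectation tends to $0$ as $n\to\infty$ and then $R\to\infty$. This proves \eqref{orth}.

By \eqref{mart}, $\cE^n_\infty-\exp(\frac12\sigma^2+\ii\sum_jW_n^{h_j}(u_j))\to0$ in probability, boundedly. Proposition \ref{lap} now gives, for every $Y\in L^1(\P)$,
\[
\E\Big[Y\,\Theta^n\exp\Big(\ii\sum_jW_n^{h_j}(u_j)\Big)\Big]\longrightarrow q\,e^{-\sigma^2/2}\,\E Y .
\]
With Step 2, this proves the asserted convergence for $X=x+B$, under every $\P'\ll\P$.

\medskip\noindent\textbf{Step 4} \ We return to $x=0$. All the processes considered are functions of the path on $[1,\infty)$. By Lemma \ref{CM}, the laws of $(x+B_t)_{t\ge1}$ and $(B_t)_{t\ge1}$ are equivalent. So the law of $(B_t)_{t\ge1}$ under any $\P'\ll\P$ is the law of $(x+B_t)_{t\ge1}$ under some $\P''\ll\P$, and Step 3 applies.
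\end{proof}

\noindent\textbf{Proof of Theorem \ref{T3}.}
Let $f\in\cH$, $h\in\cS_0$ and $u_0,t,\delta>0$. On $\{Z_n(t)>u_0\}$ we have $\varsigma(nu_0)\le e^{nt}$. By \eqref{max} and \eqref{first},
\[
\limsup_{n\to\infty}\P\Big(\sup_{u\le u_0}|W_n^f(u)-W_n^h(u)|>\delta\Big)\le\frac{u_0}t+\frac{c\,t\,\|f-h\|^2}{\delta^2}.
\]
Choosing $t$ large and then $h$ close to $f$ makes this arbitrarily small. The same is then true under any fixed $\P'\ll\P$. Since $\cC$ is continuous on $\cH$, the theorem follows from Proposition \ref{smooth}.\qed

\medskip\noindent\textbf{Proof of Corollary \ref{C}.}
As $Z_n$ is continuous and increasing, $\sup_{s\le t}F_n(s)=\sup_{u\le Z_n(t)}W_n^f(u)$. Also $A_T^f/\sqrt{L_T}=W_n^f(Z_n(1))/\sqrt{Z_n(1)}$ for $n=\log T$. The convergences in (i) and (ii) follow from Theorem \ref{T3} by continuous mapping, and so does \eqref{xu}. If $\tau_y$ is the hitting time of $y>0$ by $W$, then $\P(\tau_y<Z(t))=\E e^{-\tau_y/t}=e^{-y\sqrt{2/t}}$. This identifies the law in (ii).

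Suppose that a subsequence of $F_n$ converges in $M_1$. By \eqref{xu} its limit has the law of $C_{f,d}W\circ Z$, which is a.s.\ continuous at $1$. The supremum over $[0,1]$ is $M_1$-continuous at such paths. So by (ii), the variables
\[
\sup_{t\le1}W(Z(t))\qquad\text{and}\qquad\sup_{u\le Z(1)}W(u)
\]
have the same law. But the closure of $Z([0,1])$ is countable. Given $Z$, the maximum of $W$ on $[0,Z(1)]$ is attained at a unique point, whose law has a density. Hence the first variable is a.s.\ strictly smaller than the second, a contradiction.\qed

\section{Proof of Theorem \ref{T1}}

Only the necessity of finite energy remains. We begin with a way to resample $B$ independently on unit intervals.

Take a nonzero $\phi\in C_c^\infty((0,1))$ with $\phi\ge0$, and put $\phi_k=\phi(\cdot-k)$. For a finite sum $h=\sum b_k\phi_k$, the integral in Lemma \ref{CM}(i) is at most $c\int(h^2+h'^2)=c\sum b_k^2\int(\phi^2+\phi'^2)$, because $1+2H\le2$. After multiplying $\phi$ by a small constant, we obtain by duality
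\[
\sum_k\Big(\sum_ia_i\phi_k(t_i)\Big)^2\le\frac12\Var\Big(\sum_ia_iB^1_{t_i}\Big).
\]
Thus $\frac12\E[B_s^1B_t^1]-\sum_k\phi_k(s)\phi_k(t)$ is a covariance function. Let $B''$ be a continuous centered Gaussian process with independent coordinates having this covariance. Let $B^0$ be an fBm, and let $\zeta_k,\widetilde\zeta_k$ be standard normal vectors, all of these objects being independent. Set
\[
B'=\frac{B^0}{\sqrt2}+B'',\qquad B=B'+\sum_k\zeta_k\phi_k,\qquad\widetilde B=B'+\sum_k\widetilde\zeta_k\phi_k,\qquad\eta_k=\widetilde\zeta_k-\zeta_k .
\]
Both $B$ and $\widetilde B=B+\sum\eta_k\phi_k$ are fBms.

The pair $(B,\eta)$ is admissible. Indeed, it is Gaussian, the $\eta_k$ are i.i.d., and $\E[B^1_t\eta^1_k]=-\phi_k(t)$. Its law is therefore shift invariant, and the correlations between distant unit blocks tend to zero. This gives (a). Property (b) is Lemma \ref{CM} applied to $B^0$.

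\begin{proposition}\label{nec}
Let $f\in L^1+L^\infty$, and suppose that $(\log T_j)^{-1/2}\int_1^{T_j}f(B_s)\,ds$ is tight for some $T_j\to\infty$. Then the restriction of $\widehat f$ to $\R^d\setminus\{0\}$ is a function, and $\int_{\xi\neq0}|\widehat f|^2|\xi|^{-d}d\xi<\infty$.
\end{proposition}
\begin{proof}
Choose $M>0$ such that $\P(|\int_1^{T_j}f(B_s)\,ds|>M\sqrt{\log T_j})\le1/32$ for all $j$. Fix $\ell\ge1$, let $f_\ell$ be as in \eqref{scal}, and put
\[
\Delta_k=\int_k^{k+1}\big(f_\ell(x+B_s)-f_\ell(x+\widetilde B_s)\big)\,ds=\Delta_0\circ\vartheta^k .
\]

\noindent\textbf{Step 1} \ We bound $\kappa=(2\pi)^{-d/2}\mu[\Delta_0^2]$ uniformly in $\ell$. Take $x=0$. The variable $\int_1^{T_j/\ell}f_\ell(B_s)\,ds$ has the law of $\int_\ell^{T_j}f(B_s)\,ds$, and the same holds with $\widetilde B$. Hence $S_j=\int_1^{T_j/\ell}(f_\ell(B_s)-f_\ell(\widetilde B_s))\,ds$ satisfies
\[
\limsup_j\P\big(|S_j|>4M\sqrt{\log T_j}\big)\le\tfrac1{16}.
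\]
Let $N_j=\lfloor T_j/\ell\rfloor$. Given $B'$, the variable $S_j$ is a sum of independent symmetric terms, namely $\Delta_1,\dots,\Delta_{N_j-1}$ and one incomplete block. By the Paley--Zygmund inequality, a sum with independent random signs is at least half its standard deviation in absolute value, with probability at least $3/16$. It follows that
\[
\limsup_j\P\Big(\sum_{k=1}^{N_j-1}\Delta_k^2>64M^2\log T_j\Big)\le\tfrac13 .
\]
On the other hand, $L_{N_j}^{-1}\sum_{k=1}^{N_j-1}\Delta_k^2\to\kappa\in[0,\infty]$ a.s.\ by Lemma \ref{ratio}. By \eqref{first}, $L_{N_j}/\log T_j$ converges in law to a standard exponential variable. If $\kappa>64M^2$, the last probability would have lower limit at least $e^{-1}>1/3$. Thus $\kappa\le64M^2$.

\medskip\noindent\textbf{Step 2} \ We compute $\kappa$. As a function of $x$, $\Delta_0$ is the convolution of $f_\ell$ with a compactly supported signed measure. Its Fourier transform is $\widehat{f_\ell}\cdot a$, where
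\[
a(\xi)=\int_0^1\big(e^{\ii\xi\cdot B_s}-e^{\ii\xi\cdot\widetilde B_s}\big)\,ds
\]
is smooth. For $s,t\in[0,1]$ we have $\Var(B^1_s-\widetilde B^1_t)=|t-s|^{2H}+2\phi(s)\phi(t)$. Therefore
\[
\E|a(\xi)|^2=2\int_0^1\!\!\int_0^1e^{-|\xi|^2|t-s|^{2H}/2}\big(1-e^{-|\xi|^2\phi(s)\phi(t)}\big)\,ds\,dt .
\]
This is positive for $\xi\ne0$. Restricting $s,t$ to an interval where $\phi$ is bounded below shows that it is at least $c|\xi|^{-d}$ for $|\xi|\ge1$.

By Step 1, $\widehat{f_\ell}\,a\in L^2$ almost surely. For each $\xi\ne0$ we have $a(\xi)\ne0$ with positive probability, so $\widehat{f_\ell}$ is a square integrable function near $\xi$. Plancherel's theorem and \eqref{scal} now give
\[
64M^2\ge\kappa\ge c\int_{|\xi|\ge1}|\widehat{f_\ell}(\xi)|^2|\xi|^{-d}d\xi=c\int_{|\xi|\ge\ell^{-H}}|\widehat f(\xi)|^2|\xi|^{-d}d\xi ,
\]
with $c$ independent of $\ell$. Let $\ell\to\infty$.
\end{proof}

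\noindent\textbf{Proof of Theorem \ref{T1}.}
If $f\in\cH$, then \eqref{xu} follows from Theorems \ref{T2} and \ref{T3} and the identity $F_n=W_n^f\circ Z_n$.

Conversely, assume tightness along some $T_j\to\infty$. By Proposition \ref{nec} there is $f_0\in\cH$ such that $\widehat f-\widehat{f_0}$ is supported at the origin. So $f-f_0$ is a polynomial. Since $p_1*f$ and $p_1*f_0$ are bounded, this polynomial is a constant $b$. Then $f_0\in\cH\cap(L^1+L^\infty)$ and
\[
\int_1^{T_j}f(B_s)\,ds=A^{f_0}_{T_j}+b(T_j-1).
\]
Tightness and \eqref{max} force $b=0$. Hence $f\in\cH$.\qed

\end{document}
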